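# Hyperparameter Estimation in Bayesian Inverse Problems: Sharp Consistency Conditions and Nonlinear Forward Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunlop, Helin and Stuart showed that centred MAP and empirical Bayes estimators recover the hyperparameters of a Gaussian prior, while noncentred MAP estimators do not. Their theorem concerns diagonal linear inverse problems whose noise is small relative to every observed mode. We remove both restrictions. For arbitrary linear forward maps we find sharp conditions for consistency in terms of two effective dimensions. For nonlinear, Hölder stable forward maps we prove that empirical Bayes and the hierarchical posterior recover the amplitude and regularity of a Whittle–Matérn prior at a polynomial rate. Under an explicit inequality between stability and smoothness, we also obtain asymptotic normality, with a random information matrix, and a Bernstein–von Mises theorem. The results apply to Darcy flow with log-normal permeability.

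**Key words.** Bayesian inverse problems, hierarchical priors, MAP estimation, empirical Bayes, Bernstein–von Mises theorem.

## 1. Introduction

Let $X$ be an infinite-dimensional separable Hilbert space and let $G:X\to\mathbb R^J$. We observe

$$y=G(u^\dagger)+\gamma\eta,\qquad \eta\sim N(0,I),\qquad u^\dagger\sim N(0,\mathsf C(\theta^\dagger)),\tag{1.1}$$

with $u^\dagger$ and $\eta$ independent. The goal is to recover the hyperparameter $\theta^\dagger$ from the single realization $y$.

The main theorem of Dunlop, Helin and Stuart [8] treats linear $G=A$, with $A^*A$ and all the $\mathsf C(\theta)$ diagonal in one basis, having eigenvalues $a_j^2$ and $\mu_j(\theta)$. The first $N$ modes are observed, and it is assumed that $\min_{j\le N}a_j^2\mu_j(\theta)/\gamma^2\to\infty$. Their experiments suggest that this noise condition is sharp for the centred MAP estimator and unnecessary for empirical Bayes. They leave open the non-diagonal case, the nonlinear case and Bernstein–von Mises theorems. We address all of these questions.

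### 1.1. Literature Review

Most later work on recovering covariance parameters concerns direct observation of a Gaussian field. Consistency of the likelihood estimator of regularity was proved on the torus in [5] and on closed manifolds in [13]. Joint asymptotic normality of amplitude and regularity is due to Petit [17] on the circle and to Simas and Wallin [18] on regular grids. Castruccio [4] obtains limit theorems for the microergodic coefficients of a broad class of stationary models, and reports concurrent work of Qaqish and coauthors on Matérn likelihoods with measurement error. Noisy one-dimensional models are studied in [6, 10], and posterior limits for Matérn parameters in [14]. The data are Gaussian in these results. Bachoc et al. [1] allow a pointwise transformation of the field, but retain the Gaussian likelihood.

For linear inverse problems, the adaptation of empirical Bayes to a fixed unknown state is studied in [12] and, without diagonalization, in [11]. For nonlinear problems, stability estimates give consistency for the state [9, 16, 20] and Bernstein–von Mises theorems for its functionals [15]. We know of no earlier consistency or limit theorem for marginal likelihood estimation of $\theta^\dagger$ in a nonlinear PDE inverse problem. There the data are not Gaussian and the likelihood has no closed form.

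We borrow several ideas. The compactness condition in Assumptions 4.1 appears in the work of Kirchner and Bolin on optimal prediction [21]. The bias of joint maximization is of Neyman–Scott type. Estimation over a net goes back to Le Cam and Birgé, and the integral of a supremum of densities to Shtarkov. Passing from regression to inversion through stability follows [16, 20]. Freezing coefficients to obtain mixed normal limits is familiar from the statistics of diffusions.

### 1.2. Our Contribution

- For arbitrary linear maps and noise levels, we give sharp conditions for consistency of the empirical Bayes and centred MAP estimators, and identify the limit of the noncentred estimator (Theorem 4.2). This contains the main theorem of [8] and proves both of its numerical conjectures.
- For nonlinear maps with any Hölder stability exponent, we prove that empirical Bayes and the hierarchical posterior jointly recover amplitude and regularity (Theorem 5.2).
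- Under an additional inequality, we prove asymptotic normality, a Bernstein–von Mises theorem and frequentist validity of credible intervals (Theorem 5.3).

Sections 2 and 3 introduce the model and the estimators. Section 4 treats linear problems and Section 5 nonlinear ones. Section 6 concludes, and an appendix contains supporting lemmas.

## 2. Bayesian Inverse Problems

Let $\Theta\subset\mathbb R^k$ be compact, and let the hyperprior have a continuous positive density $\pi_0$ on $\Theta$. The conditional prior is $\nu_\theta=N(0,\mathsf C(\theta))$, with $\mathsf C(\theta)$ injective and trace class. Write $p$ for the density of $N(0,\gamma^2I)$ on $\mathbb R^J$. The marginal likelihood and the marginal posterior are

$$m_\theta(y)=\int_X p(y-G(u))\,\nu_\theta(du),\qquad \Pi(d\theta\mid y)\propto m_\theta(y)\pi_0(\theta)\,d\theta .$$

Under (1.1), $y$ has density $m_{\theta^\dagger}$.

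We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the norm of $X$ and for operator norms, and $\|\cdot\|_{\rm HS}$, $\|\cdot\|_{\rm tr}$ for the Hilbert–Schmidt and trace norms. We put $\mathsf C_\dagger=\mathsf C(\theta^\dagger)$. The constants $c,C>0$ may change between occurrences, but never depend on $\gamma$, $J$ or the dimension of a truncation.

## 3. Point Estimation

### 3.1. The Three Estimators

The empirical Bayes estimator $\theta_{\mathsf E}$ minimizes

$$\mathsf J_{\mathsf E}(\theta)=-\log m_\theta(y)-\log\pi_0(\theta).$$

Now let $G=A$ be linear, and set $\Sigma(\theta)=\gamma^2I+A\mathsf C(\theta)A^*$. Suppose $A=AP$, where $P$ is the orthogonal projection onto a subspace $X_N$ of dimension $N\le\infty$. Let $\mathsf C_N(\theta)$ be the compression of $\mathsf C(\theta)$ to $X_N$. Minimizing the noncentred and centred MAP objectives over the state gives, as in [8],

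$$\mathsf J_{\mathsf{NC}}(\theta)=\tfrac12\langle y,\Sigma(\theta)^{-1}y\rangle-\log\pi_0(\theta),\qquad \mathsf J_{\mathsf C}(\theta)=\mathsf J_{\mathsf{NC}}(\theta)+\tfrac12\log\det\mathsf C_N(\theta).$$

The second functional requires $N<\infty$. We denote measurable minimizers by $\theta_{\mathsf{NC}}$ and $\theta_{\mathsf C}$.

### 3.2. Whitened Form

For linear $G=A$ define

$$B=\gamma^{-1}A\mathsf C_\dagger^{1/2},\qquad T=(I+BB^*)^{-1/2}B,\qquad W(\theta)=\mathsf C_\dagger^{-1/2}\mathsf C(\theta)\mathsf C_\dagger^{-1/2}.$$

Then $\|T\|\le1$, and $\zeta=\Sigma(\theta^\dagger)^{-1/2}y$ is standard normal. Put

$$E(\theta)=\Sigma(\theta^\dagger)^{-1/2}\Sigma(\theta)\Sigma(\theta^\dagger)^{-1/2}-I=T(W(\theta)-I)T^*,\qquad F=I-(I+E)^{-1},$$

$$Q(H)=\langle\zeta,H\zeta\rangle-\operatorname{tr}H,\qquad \Psi(E)=\log\det(I+E)-\operatorname{tr}F .$$

Substitution in the Gaussian density gives

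$$\langle y,(\Sigma(\theta)^{-1}-\Sigma(\theta^\dagger)^{-1})y\rangle=-\operatorname{tr}F-Q(F),\qquad \log\frac{m_\theta(y)}{m_{\theta^\dagger}(y)}=\tfrac12Q(F)-\tfrac12\Psi(E).\tag{3.1}$$

The quantity $\Psi(E)$ is the sum of $\log(1+\lambda)-\lambda/(1+\lambda)$ over the eigenvalues $\lambda$ of $E$. Hence $\Psi(E)\asymp\|E\|_{\rm HS}^2$ if $cI\le I+E\le CI$, and $\Psi(E)=(\frac12+O(\|E\|))\|E\|_{\rm HS}^2$ as $\|E\|\to0$.

## 4. Consistency of Point Estimators: Linear Problems

### 4.1. The Data Model

Consider any sequence of linear problems as in Section 3. The map $A$, the subspace $X_N$, the dimension $J$ and the noise level $\gamma$ may all vary, and we suppress the index. Let $\sigma_i\in[0,1)$ be the eigenvalues of $TT^*$, of which at most $N$ are nonzero. The two effective dimensions are

$$N_1=\sum_i\sigma_i,\qquad N_2=\sum_i\sigma_i^2,\qquad\text{so that}\quad N_2\le N_1\le N .$$

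**Assumptions 4.1.**

(i) There is $L$ such that $\mathsf C(\theta)\le e^{L|\theta-\theta'|}\mathsf C(\theta')$ for all $\theta,\theta'\in\Theta$.

(ii) $W(\theta)=r(\theta)I+K(\theta)$, where $r(\theta)$ is a scalar and $K(\theta)$ is compact.

The number $r(\theta)$ is the amplitude of the prior at fine scales relative to the truth, so $r(\theta^\dagger)=1$. No operators are assumed to commute.

### 4.2. Convergence of Minimizers

**Theorem 4.2.** *Let Assumptions 4.1 hold. The following limits are in probability.*

*(i) If $N_2\to\infty$, then $r(\theta_{\mathsf E})\to1$. If $N_2$ is bounded along a subsequence and $r(\theta')\ne1$, then no estimator of $r(\theta)$ is consistent under both $\theta^\dagger$ and $\theta'$.*

*(ii) Let $N$ be finite and $N\to\infty$. If $N_1/N\to1$, then $r(\theta_{\mathsf C})\to1$. Conversely, suppose $N_1/N\not\to1$ and $1$ is a limit point of $r(\Theta)\cap(0,1)$. Then, for some $c>0$, $\mathbb P(r(\theta_{\mathsf C})\le1-c)\to1$ along a subsequence. If $N_1/N\to0$, then $r(\theta_{\mathsf C})\to\min_\Theta r$.*

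*(iii) If $N_1\to\infty$, then $r(\theta_{\mathsf{NC}})\to\max_\Theta r$.*

**Remark 4.3.** The function $r$ is continuous, so each estimator converges whenever the limiting value of $r$ is attained at only one point. In the setting of [8], the uniform Lipschitz assumption on $\log\mu_j$ gives Assumption 4.1(i). Existence of $g=\lim_j\mu_j(\theta^\dagger)/\mu_j(\theta)$ gives (ii), with $r=1/g$. The noise condition of [8] implies $\min_{j\le N}\sigma_j\to1$. Their theorem is therefore a special case.

*Proof of Theorem 4.2.* By Assumption 4.1(i), $cI\le W\le CI$ and $W$ is Lipschitz in operator norm. The essential norm is at most the norm, so $r$ and $K$ are Lipschitz and $c\le r\le C$. Since $I+E=(I-TT^*)+TWT^*$, we also have $cI\le I+E\le CI$.

For bounded symmetric $H$,

$$\|THT^*\|_{\rm HS}\le\|H\|\sqrt{N_2},\qquad \|THT^*\|_{\rm tr}\le\|H\|N_1 .$$

The set $K(\Theta)$ is a norm-compact family of compact operators. For each $a>0$, every $K(\theta)$ therefore lies within $a$ of a symmetric operator whose rank and norm are bounded independently of $\theta$. Uniformly in $\theta$,

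$$\|TKT^*\|_{\rm HS}\le a\sqrt{N_2}+C_a,\qquad\|TKT^*\|_{\rm tr}\le aN_1+C_a .\tag{4.1}$$

The resolvent identity gives $\|F(\theta)-F(\theta')\|_{\rm HS}\le C\sqrt{N_2}\,|\theta-\theta'|$, and $F(\theta^\dagger)=0$. By Lemma A.1(a),

$$\mathbb E\sup_\theta|Q(F(\theta))|\le C\sqrt{N_2}.\tag{4.2}$$

(i) We have $E=(r-1)TT^*+TKT^*$. If $N_2\to\infty$, then (3.1), (4.1) and (4.2) give, uniformly in $\theta$,

$$\mathsf J_{\mathsf E}(\theta)-\mathsf J_{\mathsf E}(\theta^\dagger)\ge cN_2(r(\theta)-1)^2-o_P(N_2).$$

The left side is nonpositive at $\theta_{\mathsf E}$, which proves consistency.

The Kullback–Leibler divergence of $m_{\theta^\dagger}$ relative to $m_{\theta'}$ is $\frac12\Psi(E(\theta'))\le CN_2$. An estimator consistent under both parameters would produce events with probability tending to one under $\theta^\dagger$ and to zero under $\theta'$. That forces the divergence to tend to infinity.

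(iii) Put

$$\phi(r)=\sum_i\frac{(r-1)\sigma_i}{1+(r-1)\sigma_i}.$$

This is the value of $\operatorname{tr}F$ when $K=0$. The resolvent identity and (4.1) give

$$|\operatorname{tr}F(\theta)-\phi(r(\theta))|\le C(aN_1+C_a).\tag{4.3}$$

Hence $2(\mathsf J_{\mathsf{NC}}(\theta)-\mathsf J_{\mathsf{NC}}(\theta^\dagger))=-\phi(r(\theta))+o_P(N_1)$ uniformly. The claim follows because $\phi'\ge cN_1$ on $[\min r,\max r]$.

(ii) The map $V=\mathsf C_\dagger^{1/2}\mathsf C_N(\theta^\dagger)^{-1/2}:X_N\to X$ is an isometry, and

$$\log\det\mathsf C_N(\theta)-\log\det\mathsf C_N(\theta^\dagger)=\log\det(rI+V^*KV).$$

As in (4.1), $\|V^*KV\|_{\rm tr}\le aN+C_a$, so this equals $N\log r+o(N)$. Together with (4.2) and (4.3), this gives, uniformly in $\theta$,

$$\tfrac2N\big(\mathsf J_{\mathsf C}(\theta)-\mathsf J_{\mathsf C}(\theta^\dagger)\big)=H_N(r(\theta))+o_P(1),\qquad H_N(r)=\log r-\phi(r)/N .$$

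Each summand of $\phi$ is Lipschitz in $\sigma_i$, and equals $0$ at $\sigma_i=0$ and $1-1/r$ at $\sigma_i=1$. If $N_1/N\to1$, then $H_N$ converges uniformly to $\log r+1/r-1$, whose unique minimum is at $1$. If $N_1/N\to0$, it converges uniformly to $\log r$. This proves the two convergence statements.

For the converse, note that $H_N(1)=0$, $H_N'(1)=1-N_1/N$ and $|H_N''|\le C$. Take a subsequence on which $1-N_1/N$ is bounded away from zero. Some fixed $r_0\in r(\Theta)$ slightly below $1$ then satisfies $H_N(r_0)\le-2c$. On the other hand $H_N(r)\ge\min(0,\log r)$ for all $r$. Thus $r(\theta_{\mathsf C})\le e^{-c}$ with probability tending to one. ∎

### 4.3. Examples

**Example 4.4 (Whittle–Matérn).** Take the diagonal example of [8], with amplitude $\beta\in[\beta_-,\beta_+]$ and $\beta^\dagger$ interior. There $r=(\beta/\beta^\dagger)^2$, $a_j^2\mu_j\asymp j^{-2w_0}$ with $w_0=a+\nu/d+1/2$, and $\gamma\asymp N^{-w}$. Consequently

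$$1-N_1/N\asymp \frac1N\sum_{j\le N}\frac1{1+N^{2w}j^{-2w_0}} .$$

The centred estimator is therefore consistent if and only if $w>w_0$. For $w<w_0$ it converges to $\beta_-$. Empirical Bayes is consistent for every $w>0$.

**Example 4.5 (Arbitrary ill-posedness).** Let $\mathcal A:X\to Y$ be any bounded injective map into a separable Hilbert space. Observe the first $J$ coordinates of $\mathcal APu$ in any orthonormal basis, with $P\to I$ strongly, $J\to\infty$ and $\gamma\to0$ at unrelated rates. By compactness of $\mathsf C_\dagger^{1/2}$, each singular value of $\gamma B$ converges to the corresponding positive singular value of $\mathcal A\mathsf C_\dagger^{1/2}$. Each $\sigma_i$ then tends to one, so $N_2\to\infty$ and empirical Bayes is consistent.

## 5. Consistency of Point Estimators: Nonlinear Problems

### 5.1. The Data Model

Fix an orthonormal basis $\{\varphi_j\}$ of $X$ and a positive nondecreasing sequence $\omega_j\asymp j$. Define

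$$\|u\|_t^2=\sum_j\omega_j^{2t}\langle u,\varphi_j\rangle^2,\qquad \mathcal B_R=\{u:\|u\|_t\le R\}.$$

The hyperparameter $\theta=(b,s)$ consists of a log-amplitude and a regularity. It ranges over a compact convex set $\Theta\subset\mathbb R\times(0,\infty)$ with nonempty interior, and

$$\mathsf C(\theta)\varphi_j=\mu_j(\theta)\varphi_j,\qquad\mu_j(\theta)=e^{2b}\omega_j^{-2s-1}.$$

For i.i.d. standard normal $\xi_j$, the series $u_\theta(\xi)=\sum_j\mu_j(\theta)^{1/2}\xi_j\varphi_j$ has law $\nu_\theta$. We write $u^\dagger=u_{\theta^\dagger}(\xi^\dagger)$. We let $\gamma\to0$, and allow $J$ and the Borel map $G$ to depend on $\gamma$.

**Assumptions 5.1.** For given $t>0$ and $\kappa\in(0,1]$, there is $L$ such that for all $\gamma\in(0,1)$, $R>0$ and $u,v\in\mathcal B_R$:

(i) $|G(u)-G(v)|\le e^{L(1+R)}\|u-v\|$;

(ii) $\|u-v\|\le e^{L(1+R)}\big(|G(u)-G(v)|+\gamma\big)^\kappa$;

(iii) $G$ is continuously differentiable on $X$, with $\|DG(u)\|\le e^{L(1+R)}$ and $\|DG(u)-DG(v)\|\le e^{L(1+R)}\|u-v\|$.

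Condition (ii) is conditional Hölder stability, and the added $\gamma$ allows finitely many observations. The exponential constants allow log-normal coefficients. No relation between $G$ and the basis is assumed.

### 5.2. Convergence of Minimizers

**Theorem 5.2.** *Let Assumptions 5.1(i),(ii) hold for some $\kappa$ and some $t<\min_\Theta s$. Then for every*

$$a<\frac{2\kappa t}{(2t+1)(2s^\dagger+1)}$$

*we have $\mathbb P(|\theta_{\mathsf E}-\theta^\dagger|>\gamma^a)\to0$, and $\Pi(|\theta-\theta^\dagger|>\gamma^a\mid y)\to0$ in probability.*

For $u\in X$, let $\mathcal I(u)$ be the Fisher information of the problem linearized at $u$:

$$\mathcal I(u)_{il}=\tfrac12\operatorname{tr}\big(\Sigma^{-1}\partial_i\Sigma\,\Sigma^{-1}\partial_l\Sigma\big)\big|_{\theta=\theta^\dagger},\qquad\Sigma(\theta)=\gamma^2I+DG(u)\mathsf C(\theta)DG(u)^* .$$

**Theorem 5.3.** *In the setting of Theorem 5.2, let $\theta^\dagger$ be interior to $\Theta$. Suppose Assumptions 5.1(i)–(iii) hold for a possibly different pair $(t,\kappa)$ with $t<s^\dagger$ and*

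$$\kappa(2t-1)>t+1.\tag{5.1}$$

*Then:*

*(i) $\mathcal I(u^\dagger)^{1/2}(\theta_{\mathsf E}-\theta^\dagger)$ converges in distribution to $N(0,I_2)$;*

*(ii) $\big\|\Pi(\cdot\mid y)-N(\theta_{\mathsf E},\mathcal I(u^\dagger)^{-1})\big\|_{\rm TV}\to0$ in probability;*

*(iii) equal-tailed credible intervals for $b$ and for $s$ have asymptotically their nominal coverage under (1.1).*

**Remark 5.4.** For linear $G$ the matrix $\mathcal I$ is deterministic. In general it depends on the realization $u^\dagger$, and the posterior finds this random covariance automatically. As $t\to\infty$, condition (5.1) becomes $\kappa>1/2$.

For the proofs, set

$$R=(\log\gamma^{-1})^{3/4},\qquad\varepsilon=\gamma^{2\kappa t/(2t+1)},\qquad n=\lceil\varepsilon^{-2/(2s^\dagger+1)}\rceil .$$

Write $f\lessapprox g$ if $f\le e^{CR}g$ for small $\gamma$, and $f\ll g$ if $f/g=O(\gamma^a)$ for some $a>0$. The factor $e^{CR}$ absorbs logarithms and is smaller than every negative power of $\gamma$. A quantity is *negligible* if it is $O(\gamma^a)$ for every $a$; an example is $e^{-cR^2}$. We also write

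$$z=\theta-\theta^\dagger,\qquad x_j=z_1-z_2\log\omega_j,\qquad\text{so that}\quad\mu_j(\theta)=e^{2x_j}\mu_j(\theta^\dagger).$$

Fix an integer $q\ge2$ with $\omega_{qi}\ge e\,\omega_{2i}$ for all $i$. Define the index blocks $\mathcal J_1=\{n+1,\dots,2n\}$ and $\mathcal J_2=\{qn+1,\dots,qn+n\}$.

The main obstacle is that the priors $\nu_\theta$ are mutually singular, while we need bounds on $m_\theta(y)$ for all $\theta$ at once. The next proposition provides them.

**Proposition 5.5.** *Assume the hypotheses of Theorem 5.2. Put $\rho=e^{C_1R}\gamma^{2t/(2t+1)}$ and $\delta=e^{C_2R}n^{-1/2}$, with $C_1\ge1$ and then $C_2\ge1$ large enough. Let*

$$U=\{u\in\mathcal B_R:|G(u)-G(u^\dagger)|\le11\rho\}.$$

*With probability tending to one, $u^\dagger\in\mathcal B_R$ and*

$$\int_{U^c}p(y-G(u))\,\nu_\theta(du)\le\gamma^{10}m_{\theta^\dagger}(y)\quad\text{for all }\theta\in\Theta,\tag{5.2}$$

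$$m_\theta(y)\le\gamma^{10}m_{\theta^\dagger}(y)\quad\text{for all }\theta\in\Theta\text{ with }|z|>\delta.\tag{5.3}$$

*The constants and the probability bounds depend on $G$ only through $L,t,\kappa$.*

*Proof.* **Step 1: a pilot estimator.** By Lemma A.1(b) and Assumption 5.1(i), $G(\mathcal B_R)$ has a $\rho$-net of log-cardinality at most $C(Re^{L(1+R)}/\rho)^{1/t}$. This is at most $\rho^2/\gamma^2$ for large $C_1$. Let $\hat f(y)$ be a net point nearest to $y$.

Let $f\in G(\mathcal B_R)$, let $y=f+\gamma\eta$, and let $f_0$ be a net point within $\rho$ of $f$. If a net point $f_1$ with $|f_1-f|>5\rho$ is at least as close to $y$ as $f_0$ is, then

$$2\gamma\langle\eta,f_1-f_0\rangle\ge|f_1-f|^2-|f_0-f|^2\ge4\rho|f_1-f_0|.$$

This has probability at most $e^{-2\rho^2/\gamma^2}$. A union bound gives

$$\mathbb P\big(|\hat f(f+\gamma\eta)-f|>5\rho\big)\le e^{-\rho^2/\gamma^2}.\tag{5.4}$$

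**Step 2: typical noise sequences.** Let $s_-=\min_\Theta s$ and $\|\xi\|_*^2=C\sum_j\omega_j^{2t-2s_--1}\xi_j^2$, which is almost surely finite. Choose $C$ so that $\|u_\theta(\xi)\|_t\le\|\xi\|_*$ on $\Theta$. Since $t>0$, we also have $\|\nabla_\theta u_\theta(\xi)\|\le C\|\xi\|_*$. Hence $\theta\mapsto G(u_\theta(\xi))$ is Lipschitz with constant at most $e^{C(1+\|\xi\|_*)}$.

Let $\Xi$ be the set of $\xi$ such that $\|\xi\|_*\le R$ and

$$\Big|\Big(\sum_{j\in\mathcal J_i}\xi_j^2\Big)^{1/2}-\sqrt n\Big|\le R,\qquad i=1,2.$$

Gaussian concentration gives $\mathbb P(\Xi^c)\le Ce^{-cR^2}$, which is negligible. It also gives $\mathbb Ee^{C\|\xi\|_*}<\infty$ for every $C$.

**Step 3: one envelope for all $\theta$.** Call $(\theta,\xi,y)$ *bad* if $\xi\notin\Xi$ or $|G(u_\theta(\xi))-\hat f(y)|>6\rho$. Define

$$\tilde m(y)=\mathbb E_\xi\sup_{\theta\in\Theta}\big[\mathbf 1_{\rm bad}\;p(y-G(u_\theta(\xi)))\big].$$

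The bracket is lower semicontinuous in $\theta$, so the supremum is measurable.

For fixed $\xi$, cover $\Theta$ by at most $C\gamma^{-2}e^{C\|\xi\|_*}$ cells small enough for Lemma A.2 to apply to $f_\theta=G(u_\theta(\xi))$. Choose a point $\theta_i$ in each cell. On that cell $|f_\theta-f_{\theta_i}|\le\gamma\le\rho$.

If $\xi\notin\Xi$, apply Lemma A.2 with $\mathcal E=\mathbb R^J$. If $\xi\in\Xi$, badness on the cell implies $y\in\mathcal E=\{|\hat f-f_{\theta_i}|>5\rho\}$, and we apply the lemma with (5.4). Summing over cells and using Fubini's theorem,

$$\int\tilde m(y)\,dy\le C\gamma^{-2}\,\mathbb E\big[e^{C\|\xi\|_*}\big(\mathbf 1_{\Xi^c}+e^{-\rho^2/(2\gamma^2)}\big)\big].$$

The right side is negligible by Cauchy–Schwarz. Because $y$ has density $m_{\theta^\dagger}$,

$$\mathbb P\big(\tilde m(y)>\gamma^{10}m_{\theta^\dagger}(y)\big)\le\gamma^{-10}\int\tilde m\to0 .$$

**Step 4: conclusion.** With probability tending to one we have $\tilde m(y)\le\gamma^{10}m_{\theta^\dagger}(y)$, $\xi^\dagger\in\Xi$ and $|\hat f(y)-G(u^\dagger)|\le5\rho$. Work on this event. If $(\theta,\xi,y)$ is not bad, then $u_\theta(\xi)\in U$. This proves (5.2).

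For such a triple, stability gives $\|u_\theta(\xi)-u^\dagger\|\lessapprox\varepsilon$. Therefore

$$\sum_{j\in\mathcal J_i}(e^{x_j}\xi_j-\xi_j^\dagger)^2\lessapprox n^{2s^\dagger+1}\varepsilon^2\lessapprox1 .$$

Since $\xi,\xi^\dagger\in\Xi$, it follows that

$$\left|\frac{\sum_{j\in\mathcal J_i}e^{2x_j}\xi_j^2}{\sum_{j\in\mathcal J_i}\xi_j^2}-1\right|\lessapprox n^{-1/2}.$$

The ratio is a weighted mean. It thus equals $e^{2(z_1-z_2l_i)}$ for some $l_i$ between the extreme values of $\log\omega_j$ on $\mathcal J_i$. As $l_2-l_1\ge1$ and $|l_i|\le C\log n$, we obtain $|z|\lessapprox n^{-1/2}$.

For large $C_2$, every $\xi$ is therefore bad when $|z|>\delta$. In that case $m_\theta\le\tilde m$, which proves (5.3). ∎

*Proof of Theorem 5.2.* We have $\delta\ll\gamma^a$, and $\pi_0$ is bounded above and below. So (5.3) proves the claim for $\theta_{\mathsf E}$.

For the posterior, the Lipschitz bound in Step 2 gives

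$$\int|m_\theta-m_{\theta^\dagger}|\le C\gamma^{-1}\,\mathbb E|G(u_\theta(\xi))-G(u_{\theta^\dagger}(\xi))|\le C|z|/\gamma .$$

Let $\bar m$ be the average of $m_\theta$ over $\Theta\cap\{|z|\le\gamma^2\}$. This set has area at least $c\gamma^4$ by convexity. Then

$$\mathbb P\big(\bar m(y)<m_{\theta^\dagger}(y)/2\big)\le2\int|\bar m-m_{\theta^\dagger}|\le C\gamma .$$

With probability tending to one, the normalizing constant of the posterior is thus at least $c\gamma^4m_{\theta^\dagger}(y)$. By (5.3), $\Pi(|z|>\delta\mid y)\le C\gamma^6$. ∎

### 5.3. The Limit Distribution

Linearizing at $u^\dagger$ does not give a Gaussian model, because the derivative depends on the state. We instead linearize at the low modes of $u^\dagger$ and resample those modes. A Cameron–Martin shift shows that the resampling leaves the likelihood ratio asymptotically unchanged.

*Proof of Theorem 5.3.* Choose a closed disc in $\Theta$, centred at $\theta^\dagger$, on which $s>t$. Outside it, (5.3) holds by Proposition 5.5 for the first pair of exponents. Inside it, we apply the proposition with the second pair, which we use from now on. Thus (5.3) holds on $\Theta$, and (5.2) holds on the *window* $\{|z|\le\delta\}$.

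Set

$$\bar n=\gamma^{-2/(2s^\dagger+1)},\qquad M=\lceil\varepsilon^{-t/((t+1)s^\dagger)}\rceil,\qquad\tau=\varepsilon^{1+t/(t+1)}=\gamma^{2\kappa t/(t+1)} .$$

Condition (5.1) gives $t>2$, $\kappa>1/2$, $2\kappa t/(2t+1)>1/2$ and $\tau\ll\gamma^{1+1/(2t-1)}$. Using also $s^\dagger>t$, we obtain

$$\tau^{1-1/(2t)}\ll\gamma,\quad\tau\rho\ll\gamma^2,\quad\tau\sqrt{\bar n}\ll\gamma,\quad\sqrt{\bar n}\ll n,\quad\varepsilon M^{s^\dagger+1}\ll1,\quad M\ll n.\tag{5.5}$$

**Step 1: an auxiliary Gaussian model.** Let $v$ be the projection of $u^\dagger$ onto $\varphi_1,\dots,\varphi_M$. Let $v'$ be an independent copy of $v$, with whitened coefficients $\xi_j'$. Define

$$A=DG(v),\qquad u'=u^\dagger-v+v',\qquad y'=Au'+\gamma\eta .$$

Conditionally on $v$, this is exactly the model (1.1) with linear forward map $A$.

Since $\|v\|_t\le\|u^\dagger\|_t<\infty$ almost surely, it suffices to work on $\{\|v\|_t\le R_0\}$ for an arbitrary fixed $R_0$. Constants may now depend on $R_0$. For $\|h\|_t\le1$ and $\lambda\in(0,1]$, Assumptions 5.1(ii),(iii) at $v$ and $v+\lambda h$ give

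$$c\,(\lambda\|h\|)^{1/\kappa}\le\lambda|Ah|+C\lambda^2\|h\|^2+\gamma .$$

As $1/\kappa<2$ and $\|h\|\le C$, a small fixed $\lambda$ lets us absorb the quadratic term. Thus

$$\|A\|\le C,\qquad\|h\|\le C(|Ah|+\gamma)^\kappa\quad\text{whenever }\|h\|_t\le1.\tag{5.6}$$

By rescaling, $A$ satisfies Assumptions 5.1(i),(ii). Proposition 5.5 and Lemma A.3 therefore apply to $y'$ conditionally on $v$, uniformly over $\|v\|_t\le R_0$. We take $C_1,C_2$ large enough for both $G$ and $A$. Let $\Lambda(\theta)$ be the log-likelihood ratio (3.1) for $y'$.

**Step 2: linearization.** Define

$$\mathcal D=\{h\in\mathcal B_{2R}:|Ah|\le12\rho\},\qquad\mathcal R(h)=G(u^\dagger+h)-G(u^\dagger)-Ah .$$

Since $\mathbb E\|u^\dagger-v\|^2\le CM^{-2s^\dagger}$, we may assume that $\|u^\dagger-v\|\lessapprox\varepsilon^{t/(t+1)}$ and $u^\dagger\in\mathcal B_R$.

Every $h\in\mathcal D$ has $\|h\|\lessapprox\varepsilon$ by (5.6). The same holds for $h\in U-u^\dagger$ by Assumption 5.1(ii). For all these $h$,

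$$|\mathcal R(h)|=\Big|\int_0^1\big(DG(u^\dagger+\lambda h)-DG(v)\big)h\,d\lambda\Big|\lessapprox\tau .$$

Since $\tau\ll\rho$, it follows that $U\subset u^\dagger+\mathcal D$. The corresponding set for the linear model lies in $u'+\mathcal D$, provided $u'\in\mathcal B_R$.

Put

$$\Phi'(h)=\frac{|Ah|^2}{2\gamma^2}-\frac{\langle\eta,Ah\rangle}\gamma ,$$

and define $\Phi(h)$ in the same way with $Ah+\mathcal R(h)$ in place of $Ah$. The map $\mathcal R$ is Lipschitz on $\mathcal B_{2R}$ with constant $\lessapprox1$, and $\mathcal R(0)=0$. Given $u^\dagger$, Lemma A.1(b),(c) yields

$$\mathbb E_\eta\sup_{h\in\mathcal D}|\langle\eta,\mathcal R(h)\rangle|\lessapprox\tau^{1-1/(2t)} .$$

The other terms of $\Phi-\Phi'$ are $\lessapprox\tau\rho/\gamma^2$. By (5.5),

$$\sup_{\mathcal D}|\Phi-\Phi'|=o_P(1).\tag{5.7}$$

**Step 3: shifting the low modes.** Define

$$Z_\theta=\int_{u^\dagger+\mathcal D}e^{-\Phi(u-u^\dagger)}\nu_\theta(du),\qquad Z'_\theta=\int_{u'+\mathcal D}e^{-\Phi'(u-u')}\nu_\theta(du).$$

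Translation by $u^\dagger-u'=v-v'$ affects only $M$ coordinates. It gives

$$\int_{u^\dagger+\mathcal D}e^{-\Phi'(u-u^\dagger)}\nu_\theta(du)=e^{\psi(\theta)}\int_{u'+\mathcal D}e^{-\Phi'(u-u')-\langle u-u',\,\mathsf C(\theta)^{-1}(v-v')\rangle}\nu_\theta(du),$$

where $\psi(\theta)=\frac12\sum_{j\le M}e^{-2x_j}\big((\xi'_j)^2-(\xi^\dagger_j)^2\big)$.

On the window, $\|\mathsf C(\theta)^{-1}(v-v')\|=O_P(M^{s^\dagger+1})$, while $\|u-u'\|\lessapprox\varepsilon$ on the domain of integration. By (5.5), the inner product is uniformly $o_P(1)$.

Next expand $e^{-2x_j}$ to first order. The linear term involves two sums of independent centred variables, so

$$\sup_{|z|\le\delta}|\psi(\theta)-\psi(\theta^\dagger)|=O_P\big(\delta\sqrt M\log M+\delta^2M\log^2M\big)=o_P(1),$$

where we used $M\ll n$. With (5.7), we conclude that $Z_\theta=e^{\psi(\theta^\dagger)+o_P(1)}Z'_\theta$ uniformly on the window.

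Now $p(\gamma\eta)Z_\theta$ is the contribution of $u^\dagger+\mathcal D$ to $m_\theta(y)$. Likewise $p(\gamma\eta)Z'_\theta$ is the contribution of $u'+\mathcal D$ to the marginal likelihood of $y'$. Applying (5.2) to both models gives

$$\frac{m_\theta(y)}{m_{\theta^\dagger}(y)}=e^{\Lambda(\theta)+o_P(1)}+O_P(\gamma^{10})\qquad\text{uniformly on }|z|\le\delta.\tag{5.8}$$

**Step 4: the maximizer and the posterior.** Put $w=\mathcal I(v)^{1/2}z$. By (5.3), (5.8), Lemma A.3 and continuity of $\pi_0$, the posterior density in $w$ is proportional to

$$\mathbf 1_{\{|z|\le\delta\}}\exp\Big(\langle\Delta,w\rangle-\tfrac12|w|^2(1+o_P(1))+o_P(1)\Big)+O_P(\gamma^{10}).$$

The errors are uniform, and $\Delta$ is asymptotically $N(0,I_2)$ conditionally on $v$. In the variable $w$, the window contains a centred disc whose radius tends to infinity, and $\Theta$ has area $\lessapprox\bar n\ll\gamma^{-1}$. The additive error therefore has vanishing integral. Dominated convergence shows that the posterior of $w$ is within $o_P(1)$ of $N(\Delta,I_2)$ in total variation.

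Compare the value at the maximizer $\hat w$ with the value at $w=\Delta$. This first gives $\hat w=O_P(1)$, and then $|\hat w-\Delta|^2=o_P(1)$. Statements (i) and (ii) follow with $\mathcal I(v)$ in place of $\mathcal I(u^\dagger)$.

For (iii), the posterior probability of $\{\theta_i\le\theta_i^\dagger\}$ is $o_P(1)$ plus the standard normal distribution function evaluated at $-\langle\mathbf e,\Delta\rangle$. Here $\mathbf e$ is a unit vector depending only on $v$. This probability is therefore asymptotically uniform on $[0,1]$, which proves (iii).

**Step 5: the information matrix.** Let $B$ and $S=T^*T$ correspond to $A$, and let $B_\dagger$ and $S_\dagger$ correspond to $DG(u^\dagger)$. Put $|x|_B^2=\|x\|^2+|Bx|^2$. By Assumption 5.1(iii) and (A.2),

$$|(B_\dagger-B)x|\lessapprox\gamma^{-1}\varepsilon^{t/(t+1)}\gamma^\kappa|x|_B\le(\tau/\gamma)\,|x|_B .$$

The forms $I+B^*B$ and $I+B_\dagger^*B_\dagger$ thus agree up to a relative error $\lessapprox\tau/\gamma$. Their inverses are $I-S$ and $I-S_\dagger$, so $\|S_\dagger-S\|\lessapprox\tau/\gamma$.

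Let $D_z=\operatorname{diag}(2x_j)$. The trace bound in (A.1) applies to both linear maps, and gives

$$2\,\big|z^\top(\mathcal I(u^\dagger)-\mathcal I(v))z\big|=\big|\operatorname{tr}\big((S_\dagger-S)D_z(S_\dagger+S)D_z\big)\big|\lessapprox(\tau/\gamma)\,\bar n\,|z|^2 .$$

By (5.5), $(\tau/\gamma)\bar n\ll n$. Hence $\|\mathcal I(u^\dagger)-\mathcal I(v)\|=o(\lambda_{\min}(\mathcal I(v)))$. The inequality $\|H_1^{1/2}-H_2^{1/2}\|\le\lambda_{\min}(H_2)^{-1/2}\|H_1-H_2\|$ for positive matrices now shows that $\mathcal I(u^\dagger)^{1/2}\mathcal I(v)^{-1/2}\to I_2$. We may therefore replace $\mathcal I(v)$ by $\mathcal I(u^\dagger)$. ∎

### 5.4. Example: Darcy Flow

Let $\Omega\subset\mathbb R^d$ be a bounded smooth domain, and let $f$ be smooth and strictly positive on $\bar\Omega$. Let $w_u$ solve

$$-\nabla\cdot(e^u\nabla w_u)=f\ \text{ in }\Omega,\qquad w_u=0\ \text{ on }\partial\Omega .$$

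Let $(\lambda_j,e_j)$ be the eigenpairs of the negative Dirichlet Laplacian. We observe $G(u)=(\langle w_u,e_j\rangle_{L^2})_{j\le J}$, with $J\ge\gamma^{-d/2}$. The prior on $L^2(\Omega)$ is Whittle–Matérn, with covariance $\beta^2(\ell^{-2}-\Delta)^{-\nu-d/2}$. The length-scale $\ell$ is fixed and $(\log\beta,\nu)$ is unknown.

**Corollary 5.6.** *Let $d\in\{2,3\}$ and suppose $\nu>3$ on $\Theta$. Then the empirical Bayes estimator and the posterior recover $(\beta^\dagger,\nu^\dagger)$ at a polynomial rate in $\gamma$. If the true parameter is interior, the conclusions of Theorem 5.3 hold when $\nu^\dagger>10$ for $d=2$, and when $\nu^\dagger>13$ for $d=3$.*

*Proof.* Choose $\alpha>d/2$ and an integer $m>\max(\alpha,d/2+1)$. Let $X$ be the domain of $(\ell^{-2}-\Delta)^{\alpha/2}$, and put $\omega_j=(\ell^{-2}+\lambda_j)^{d/2}$. Weyl's law gives $\omega_j\asymp j$. We are in the setting of Section 5.1, with $b=\log\beta$ and $s=(\nu-\alpha)/d$.

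Take $t=(m-\alpha)/d$, so that $t<s$ means $m<\nu$. In this proof $R>0$ is arbitrary. Elements of $\mathcal B_R$ vanish on $\partial\Omega$, and their $H^m$ and $C^1$ norms are at most $CR$.

By the Lax–Milgram lemma, $u\mapsto w_u$ is smooth from $L^\infty$ to $H^1_0$. The map and its first two derivatives are bounded by $Ce^{C\|u\|_\infty}$. Since $X\subset L^\infty$, Assumptions 5.1(i),(iii) hold.

Write the equation as $-\Delta w_u=e^{-u}f+\nabla u\cdot\nabla w_u$. For $0\le i\le m-1$, multiplication by elements of $H^{m-1}$ is bounded on $H^i$. Elliptic regularity thus gives

$$\|w_u\|_{H^{i+2}}\le e^{C(1+R)}+CR\,\|w_u\|_{H^{i+1}} .$$

By induction, $\|w_u\|_{H^{m+1}}\le e^{C(1+R)}$.

For stability we use a standard integration by parts (compare [16]), keeping track of the constants. Let $u,\bar u\in\mathcal B_R$, $h=1-e^{\bar u-u}$ and $V=e^u\nabla w_u$. Then

$$\nabla\cdot(hV)=\nabla\cdot\big(e^{\bar u}\nabla(w_{\bar u}-w_u)\big).$$

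Since $h$ vanishes on $\partial\Omega$,

$$\int h\,\nabla\cdot(hV)=\tfrac12\int h^2\,\nabla\cdot V=-\tfrac12\int fh^2 .$$

Cauchy–Schwarz and the pointwise bound $|u-\bar u|\le e^{CR}|h|$ give

$$\|u-\bar u\|_{L^2}\le e^{C(1+R)}\|w_u-w_{\bar u}\|_{H^2}.$$

The unobserved part of $w_u-w_{\bar u}$ has $L^2$ norm at most $\lambda_J^{-1}\|\Delta(w_u-w_{\bar u})\|_{L^2}\le e^{C(1+R)}\gamma$. Interpolate $H^2$ between $L^2$ and $H^{m+1}$, and $X$ between $L^2$ and $\|\cdot\|_t$. This proves Assumption 5.1(ii) with

$$\kappa=\frac{(m-\alpha)(m-1)}{m(m+1)} .$$

Take $\alpha=1.1$ for $d=2$ and $\alpha=1.6$ for $d=3$. The choice $m=3$ gives consistency. For $d=2$ and $m=10$, we have $\kappa(2t-1)>5.7>5.45=t+1$. For $d=3$ and $m=13$, we have $\kappa(2t-1)>4.9>4.8=t+1$. So (5.1) holds in both cases. ∎

## 6. Conclusions

In linear problems, empirical Bayes recovers the fine-scale amplitude whenever the data contain enough information to do so. The centred MAP estimator requires that almost all retained modes be resolved, and underestimates the amplitude otherwise. In Hölder stable nonlinear problems, empirical Bayes remains consistent. For sufficiently regular priors its error is governed by the Fisher information of the problem linearized at the true state.

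The nonlinear theory has limits. It does not cover the joint MAP estimators, an unknown length-scale, or logarithmically stable problems. We do not claim that the rate in Theorem 5.2 or the smoothness thresholds in Corollary 5.6 are optimal. Our theorems also do not subsume the results for pointwise sampling of Gaussian fields cited in Section 1.1.

## Appendix A. Supporting Lemmas

The first lemma collects standard facts from [2, 3, 7] and [19, Theorem 2.2.4].

**Lemma A.1.**

*(a) For symmetric $H$, $\mathbb EQ(H)^2=2\|H\|_{\rm HS}^2$ and $\|Q(H)\|_{L^l}\le C_l\|H\|_{\rm HS}$. If a continuous process $Y_\theta$ on a compact subset of $\mathbb R^k$ satisfies $\|Y_\theta-Y_{\theta'}\|_{L^l}\le a|\theta-\theta'|$ for some $l>k$, then $\mathbb E\sup_\theta|Y_\theta-Y_{\theta^\dagger}|\le Ca$.*

*(b) For every $a>0$, $\mathcal B_R$ has an $a$-net in the norm of $X$, with centres in $\mathcal B_R$, of log-cardinality at most $C(R/a)^{1/t}$.*

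*(c) Let $\mathcal F\subset\mathbb R^J$ contain $0$, and have radius $\sigma=\sup_{\mathcal F}|f|$ and covering numbers $\mathcal N(a)$. Then $Y=\sup_{f\in\mathcal F}|\langle\eta,f\rangle|$ satisfies*

$$\mathbb EY\le C\int_0^\sigma\sqrt{\log2\mathcal N(a)}\,da,\qquad \mathbb Ee^{\lambda(Y-\mathbb EY)}\le e^{\lambda^2\sigma^2/2}\quad(\lambda\in\mathbb R),$$

*with an absolute constant $C$.*

**Lemma A.2.** *Let $\Theta'\subset\mathbb R^2$ have diameter at most $a$, and let $\theta\mapsto f_\theta\in\mathbb R^J$ be $(\gamma/a)$-Lipschitz on $\Theta'$. For every $\theta_0\in\Theta'$ and every Borel set $\mathcal E$,*

$$\int_{\mathcal E}\sup_{\theta\in\Theta'}p(y-f_\theta)\,dy\le C\,\mathbb P(f_{\theta_0}+\gamma\eta\in\mathcal E)^{1/2},$$

*with an absolute constant $C$.*

*Proof.* Put $g_\theta=(f_\theta-f_{\theta_0})/\gamma$ and $y=f_{\theta_0}+\gamma\eta$. Then $p(y-f_\theta)\le p(y-f_{\theta_0})e^{\langle\eta,g_\theta\rangle}$. The set $\{g_\theta\}$ contains $0$, has radius at most $1$, and has covering numbers at most $C\lambda^{-2}$ at scale $\lambda\le1$. Lemma A.1(c) gives $\mathbb E\exp(2\sup_\theta\langle\eta,g_\theta\rangle)\le C$. Now apply Cauchy–Schwarz. ∎

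**Lemma A.3.** *Use the notation and exponents of Section 5.3. Let $A$ be any linear map, possibly depending on $\gamma$, that satisfies (5.6). Let $\mathcal I$ be the Fisher information at $\theta^\dagger$ of the linear model, and $\Lambda$ its log-likelihood ratio. Then*

$$\lambda_{\min}(\mathcal I)\ge cn/\log^2n,\qquad\lambda_{\max}(\mathcal I)\lessapprox\bar n .$$

*Moreover, there is a random vector $\Delta$ converging in distribution to $N(0,I_2)$ such that, with $w=\mathcal I^{1/2}z$,*

$$\Lambda(\theta)=\langle\Delta,w\rangle-\tfrac12|w|^2(1+o_P(1))\qquad\text{uniformly on }|z|\le\delta .$$

*All statements are uniform over maps satisfying (5.6) with the same constant.*

*Proof.* **Upper bounds.** We have $|T\varphi_j|\le\min(1,C\gamma^{-1}j^{-s^\dagger-1/2})$, and hence $\|TT^*\|^2_{\rm HS}\le\|T\|_{\rm HS}^2\le C\bar n$.

Let $D$ be diagonal, with $j$th entry bounded in absolute value by $Cj^{2\delta}\log^l(j+1)$ for a fixed $l$. Interpret $TDT^*$ as $\sum_jD_{jj}(T\varphi_j)(T\varphi_j)^\top$. The entries with $j\le\gamma^{-2}$ are $\lessapprox1$. Since $s^\dagger>2$, the remaining entries contribute trace norm at most $C\gamma^{-2}\sum_{j>\gamma^{-2}}j^{-2s^\dagger}\le C$. Thus

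$$\|TDT^*\|\lessapprox1,\qquad\|TDT^*\|_{\rm HS}\lessapprox\sqrt{\bar n},\qquad\|TDT^*\|_{\rm tr}\lessapprox\bar n.\tag{A.1}$$

Here $W(\theta)=\operatorname{diag}(e^{2x_j})$. On the window, all derivatives of $E$ of orders one to four therefore satisfy the first two bounds in (A.1). In particular $\|E\|\lessapprox\delta\to0$. By the product rule, the derivatives of $F$ satisfy the same two bounds.

Both $E$ and $F$ vanish at $\theta^\dagger$, and both have directional derivative $E_z=TD_zT^*$ there, where $D_z=\operatorname{diag}(2x_j)$. Also $z^\top\mathcal Iz=\frac12\|E_z\|_{\rm HS}^2$. This proves the bound on $\lambda_{\max}$.

**Lower bound.** Suppose $|x|_B^2=\|x\|^2+|Bx|^2\le1$. Then $h=\mathsf C_\dagger^{1/2}x$ has $\|h\|_t\le C$ and $|Ah|\le\gamma$. By (5.6) and homogeneity,

$$\|\mathsf C_\dagger^{1/2}x\|\le C\gamma^\kappa|x|_B\qquad\text{for all }x\in X.\tag{A.2}$$

Let $S=T^*T=I-(I+B^*B)^{-1}$, and let $P$ project onto the first $(q+1)n$ basis vectors. Since $|(I-S)^{1/2}x|_B=\|x\|$, (A.2) gives

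$$\|P(I-S)^{1/2}\|\le Cn^{s^\dagger+1/2}\gamma^\kappa\le C\gamma^\kappa/\varepsilon\ll1 .$$

We have $\|E_z\|_{\rm HS}\ge\|PSD_zSP\|_{\rm HS}$, and

$$PSD_zSP-PD_zP=P(S-I)D_zSP+PD_z(S-I)P .$$

Furthermore $\|PD_z\|\lessapprox|z|$, and $\|D_zS\|^2\le\|TD_z^2T^*\|\lessapprox|z|^2$. The displayed difference has rank at most $(q+1)n$, so its Hilbert–Schmidt norm is $\ll\sqrt n\,|z|$.

For $i\in\mathcal J_1$ and $j\in\mathcal J_2$ we have $\log\omega_j-\log\omega_i\ge1$, and therefore $|z|\le C(\log n)(|x_i|+|x_j|)$. Pairing the two blocks gives $\|PD_zP\|_{\rm HS}^2\ge cn|z|^2/\log^2n$. The bound on $\lambda_{\min}$ follows.

**Expansion.** Taylor's theorem gives $\|E-E_z\|_{\rm HS}\lessapprox\sqrt{\bar n}\,\delta|z|$. This is $o(\|E_z\|_{\rm HS})$ because $\sqrt{\bar n}\ll n$. Hence $\Psi(E)=|w|^2(1+o(1))$. Similarly,

$$|Q(F)-Q(E_z)|\le C|z|^2\max_{|\alpha|=2}\ \sup_{|z|\le\delta}|Q(\partial^\alpha F)| .$$

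On a disc of radius $\delta$ in $\mathbb R^2$, the Sobolev inequality reads

$$\sup|g|^2\le C\sum_{|\beta|\le2}\delta^{2|\beta|-2}\int|\partial^\beta g|^2 .$$

Apply it to $g=Q(\partial^\alpha F)$ and use Lemma A.1(a). The supremum has second moment $\lessapprox\bar n$. Using $\sqrt{\bar n}\ll n$ again, we get $|Q(F)-Q(E_z)|=o_P(1)|w|^2$ uniformly.

Define $\Delta$ by $\langle\Delta,w\rangle=\frac12Q(E_z)$. The expansion now follows from (3.1).

Finally, for $|w|=1$, the variable $\frac12Q(E_z)$ has variance one. It is a weighted sum of independent centred $\chi_1^2$ variables, with weights at most $\|E_z\|\lessapprox|z|\lessapprox n^{-1/2}$. Lindeberg's theorem and the Cramér–Wold device give $\Delta\to N(0,I_2)$ in distribution. Every estimate used only the constant in (5.6), which proves uniformity. ∎
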